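\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{rmk}[defi]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\e}{\varepsilon}
\newcommand{\nh}{\nabla^{\rm h}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Slowly varying flows without vertical viscosity]
{Large, slowly varying solutions to the Navier--Stokes equations without vertical viscosity: a proof by energy estimates}
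\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Navier--Stokes equations; horizontal viscosity; large data; vertical increments}

\begin{abstract}
Gallagher and Yotopoulos proved that the three-dimensional Navier--Stokes equations with horizontal viscosity only have a unique global solution for a class of large data which vary slowly in the vertical direction. We give a short proof of their theorem. It consists of three $L^2$ energy estimates, uses no paraproduct, and requires of the data only the critical regularity $B^{0,\frac12}$. The main tool is an identity for the vertical increments of the velocity, in which the uncontrolled vertical derivative becomes a derivative with respect to the length of the increment.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The velocity $u$ and the pressure $p$ of an incompressible fluid of unit density and viscosity obey
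$$
{\rm(NS)}\qquad \partial_tu+u\cdot\nabla u-\Delta u=-\nabla p\,,\qquad \dv u=0\,.
$$
In models of the ocean, diffusion is much weaker vertically than horizontally (see~\cite{cdgg}). With $\Delta_\h:=\partial_1^2+\partial_2^2$, the limiting case is
$$
{\rm(NS)_h}\quad\left\{
\begin{array}{l}
\partial_tu+u\cdot\nabla u-\Delta_\h u=-\nabla p\quad\mbox{in }\R^+\times\Omega\\
\dv u=0\\
u_{|t=0}=u_0\,.
\end{array}\right.
$$
We take $\Omega=\T^2\times\R$, where $\T=\R/\Z$. The vertically periodic case is treated in Paragraph~\ref{periodic}.

\medskip

We begin with some background. System (NS) has global solutions of finite energy~\cite{leray}, and unique global solutions for data which are small in a scale invariant space~\cite{fk,kt}. For ${\rm(NS)_h}$ the energy gives no compactness in $x_3$, so some vertical regularity is imposed on the data. Existence with more than half a vertical derivative in $L^2$ is due to Chemin, Desjardins, Gallagher and Grenier~\cite{cdgg}, and uniqueness at that level to Iftimie~\cite{iftimie}. The critical space is the following one.

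\begin{defi}
Let $\Delta_q$, for $q\in\Z$, be the Fourier projector on $\{2^q<|\xi_3|\le2^{q+1}\}$, and let $S$ be the Fourier projector on $\{|\xi_3|\le1\}$. The space $B=B^{0,\frac12}$ consists of the sums $f=\sum_q\Delta_qf$ such that
$$
\|f\|_B:=\sum_{q\in\Z}2^{\frac q2}\|\Delta_qf\|_{L^2}<\infty\,.
$$
For $f\in B$ we also set
$$
\sigma(f):=\sum_{q\in\Z}\min(2^q,2^{\frac q2})\,\|\Delta_qf\|_{L^2}\,.
$$
\end{defi}

Smooth cut-offs give an equivalent norm. As usual, a solution is a divergence free field, weakly continuous in time, which satisfies $\partial_tu-\Delta_\h u+\PP\dv(u\otimes u)=0$ in the sense of distributions, $\PP$ being the Leray projector. On $\R^3$, Paicu~\cite{paicu} proved local existence and uniqueness in $B^{0,\frac12}$, and global existence for small data. Continuity of the flow in that space was obtained by Burq, Liu and Zhang~\cite{blz}.

\medskip

Large data which vary slowly in one direction were introduced for (NS) by Chemin and Gallagher~\cite{cg}; see also~\cite{cgp}. For ${\rm(NS)_h}$ on $\R^3$, Liu, Paicu and Zhang~\cite{lpz} obtained global solutions when $|D_\h|^{-1}\partial_3u_0$ is small enough in $B^{0,\frac12}$. Our aim is a simple proof of the theorem of Gallagher and Yotopoulos~\cite[Theorem~1]{gy}, which we state under weaker assumptions. We write $[f]_\e(x):=f(x_\h,\e x_3)$.

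\begin{thm}\label{main}
Let $u_0^\h=(u_0^1,u_0^2)$ and $w_0=(w_0^\h,w_0^3)$ belong to $B^{0,\frac12}$, with $\dv_\h u_0^\h=0$ and $\dv w_0=0$. If $\e>0$ is small enough, then ${\rm(NS)_h}$ with the data
$$
u_0^\e:=\big[u_0^\h+\e w_0^\h,\,w_0^3\big]_\e
$$
has a unique global solution $u^\e\in L^\infty(\R^+;B^{0,\frac12})$ such that $\nh u^\e\in L^2(\R^+;B^{0,\frac12})$.
\end{thm}

\begin{rmk}
The assumption in~\cite{gy} is $(u_0^\h,w_0^3)\in\cB^{0,\frac12}\cap\cB^{-1,\frac52}$. Here the norm of $\cB^{s,s'}$ is $\sum_{j,q}2^{js+qs'}\|\Delta_j^\h\Delta_qf\|_{L^2}$, the $\Delta^\h_j$ being horizontal dyadic blocks, so that $\cB^{0,\frac12}\subset B^{0,\frac12}$. The field $w_0^\h$ is recovered there as $-\nh\Delta_\h^{-1}\partial_3w_0^3$, which lies in $B^{0,\frac12}$ because $2^{\frac{3q}2}\le2^{\frac q2}+2^{\frac{5q}2}$. In any case, $w_0^\h\in B^{0,\frac12}$ is necessary for $u_0^\e$ to belong to $B^{0,\frac12}$. Thus Theorem~\ref{main} contains the theorem of~\cite{gy}.
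\end{rmk}

The particular form of the data plays no role, and what we prove is the following criterion.

\begin{thm}\label{criterion}
There is a constant $C_0$ with the following property. Let $M\ge1$, and let $u_0$ be a divergence free field such that
$$
\|u_0\|_B\le M\quad\mbox{and}\quad\sigma(u_0)\le\exp\big(-\exp(C_0M^2)\big)\,.
$$
Then ${\rm(NS)_h}$ has a unique global solution $u\in L^\infty(\R^+;B)$ such that $\nh u\in L^2(\R^+;B)$.
\end{thm}

\begin{rmk}
Theorem~\ref{criterion} is a horizontally periodic counterpart of the criterion of~\cite{lpz}. It does not imply that criterion, since we use the Poincar\'e inequality on $\T^2$.
\end{rmk}

Let us describe the method. Following~\cite{cg,lpz,gy}, we compare $u$ with a field $V=(V^\h,V^3)$ which solves, for each fixed $x_3$, the two-dimensional equations with three components
$$
{\rm(NS2D)}\qquad\partial_tV+V^\h\cdot\nh V-\Delta_\h V=-(\nh P,0)\,,\qquad\dv_\h V^\h=0\,.
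$$
In~\cite{lpz,gy} the remainder is estimated in the critical norm. This calls for paraproduct estimates of the terms of its equation, for Besov estimates with extra vertical derivatives on the approximate solution, and for a substitute for Gronwall's lemma. Here the remainder is estimated \emph{only in $L^2$}. We write
\begin{equation}\label{split}
u=SV+S(u-V)+(1-S)u\,.
\end{equation}
The first term is large, but is bounded by a two-dimensional energy estimate. The second has bounded vertical frequencies, so its energy controls its critical norm. The third is small for a reason unrelated to $V$: an energy estimate on the increments $u(x+ze_3)-u(x)$ shows that the high vertical frequencies of $u$ stay small if they are small initially. All three estimates are closed by the ordinary Gronwall lemma.

Several of these ideas have earlier sources. Trading $\partial_3u^3$ for $-\dv_\h u^\h$ goes back to~\cite{cdgg}. Lemma~\ref{envelope} below is a frequency envelope bound in the sense of Tao~\cite{tao}. A related bound is proved in~\cite[Section~2 and Proposition~3.1]{blz} in time-weighted Chemin--Lerner norms, and is combined there with a weak estimate on low frequencies to obtain continuity of the flow. Our identity~\eqref{key} is a vertical version of the K\'arm\'an--Howarth--Monin relation (see~\cite{dr}), and integrating increments against a kernel is in the spirit of Bresch and Jabin~\cite{bj}. What we add is the use of that identity in place of paradifferential calculus, and its combination with~\eqref{split}.

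\medskip

The paper is organized as follows. Section~\ref{proof} reduces the existence statements to two lemmas and proves the first one. Section~\ref{comparison} proves the second one. The Appendix collects the elementary inequalities that we use, and deals with uniqueness and with the periodic case. Uniqueness is Paicu's theorem, which~\cite{gy} quotes. Since it is published for $\R^3$, we include a proof on $\Omega$; the existence proof does not depend on it.

\medskip

We write $a\lesssim b$ for $a\le Cb$, where $C$ is an absolute constant. The norm and the scalar product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot|\cdot)$. The horizontal mean of $f$ is $\bar f$, and
$$
\|f\|_\h:=\|f(\cdot,x_3)\|_{L^2(\T^2)}\,,\qquad\|f\|_*:=\sup_{x_3}\|f\|_\h\,.
$$
For functions of time and $0\le T\le\infty$, we set
$$
\|f\|_{E_T}^2:=\sup_{t\le T}\|f(t)\|^2+\int_0^T\|\nh f\|^2\,dt\,,\qquad
\|f\|_{\cE_T}:=\sum_{q\in\Z}2^{\frac q2}\|\Delta_qf\|_{E_T}\,.
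$$
Finally $f_z(x):=f(x+ze_3)$ and $\delta_zf:=f_z-f$ for $z\in\R$.

\section{Proof of the theorems}\label{proof}

\subsection{Main steps of the proof}

Let us first deduce Theorem~\ref{main} from Theorem~\ref{criterion}. The function $[\Delta_kf]_\e$ has $L^2$ norm $\e^{-\frac12}\|\Delta_kf\|$, and its spectrum lies in $\{\e2^k<|\xi_3|\le\e2^{k+1}\}$, which meets at most two dyadic blocks. Hence, for $f\in B$,
$$
\|[f]_\e\|_B\lesssim\|f\|_B\,,\qquad
\sigma([f]_\e)\lesssim\sum_k\min\big(1,(\e2^k)^{\frac12}\big)\,2^{\frac k2}\|\Delta_kf\|\underset{\e\to0}{\longrightarrow}0\,.
$$
The divergence free fields $u_0^\e$ are therefore bounded in $B$ and $\sigma(u_0^\e)\to0$, so Theorem~\ref{criterion} applies for small $\e$.

\medskip

From now on $u_0$ is as in Theorem~\ref{criterion}. We put $\sigma:=\sigma(u_0)$ and
$$
c_q:=\sum_{k\in\Z}\min(1,2^{k-q})\|\Delta_ku_0\|\,.
$$
Summing geometric series in $q$ gives
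\begin{equation}\label{cq}
\sum_{q\in\Z}2^{\frac q2}c_q\lesssim M\,,\qquad\sum_{q\ge0}2^{\frac q2}c_q\lesssim\sigma\,.
\end{equation}

We work with Friedrichs' approximation, so that all computations bear on smooth functions. Fix an integer $n\ge1$. Let $J$ be the Fourier projector on $\{|\xi_\h|\le n\}$, and let $\Pi$ be the orthogonal projector on the divergence free fields with spectrum in $\{|\xi_\h|\le n,\ |\xi_3|\le n\}$. Until we pass to the limit, $u$ denotes the solution of
\begin{equation}\label{fried}
\partial_tu-\Delta_\h u+\Pi(u\cdot\nabla u)=0\,,\qquad u(0)=\Pi\sum_{q\ge-n}\Delta_qu_0\,.
\end{equation}
This is an ordinary differential equation in $\Pi L^2$, and the energy identity makes its solution global. We have $\|\Delta_qu(0)\|\le\|\Delta_qu_0\|$ for all $q$. Moreover $\bar u^3=0$, since $\bar u^3$ is square integrable and $\partial_3\bar u^3=0$.

Likewise $V=JV$ denotes the solution of
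\begin{equation}\label{fried2}
\left\{\begin{array}{l}
\partial_tV-\Delta_\h V+J(V^\h\cdot\nh V)=-(\nh P,0)\,,\qquad\dv_\h V^\h=0\\[2pt]
V(0)=\big(\PP_\h Su^\h(0),\,Su^3(0)\big)\,,
\end{array}\right.
\end{equation}
where $\PP_\h$ is the Leray projector of $\T^2$ and $\bar P=0$. For each $x_3$ this is a polynomial differential equation in finite dimension. Its flow is global by the energy identity, is smooth, and fixes $0$. So $V$, like $u$, belongs to $C^1(\R^+;H^m(\Omega))$ for every $m$.

The following two lemmas are proved in Paragraph~\ref{proofenvelope} and in Section~\ref{comparison}. Their constants do not depend on $n$.

\begin{lem}\label{envelope}
For all $q\in\Z$ and $T\ge0$,
$$
\|\Delta_qu\|_{E_T}\lesssim c_q\exp\Big(C\int_0^T\|\nh u\|_*^2\,dt\Big)\,.
$$
\end{lem}

\begin{lem}\label{remainder}
There is an absolute constant $C_1\ge1$ such that, with $K:=\exp(C_1M^2)$, one has $\|V\|_{\cE_\infty}\le K$ and, for all $T\geq0$,
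$$
\|u\|_{\cE_T}\le2K\quad\Longrightarrow\quad\|u-V\|_{E_T}\lesssim e^{CK^2}\sigma\,.
$$
\end{lem}

Suppose that $\|u\|_{\cE_T}\le2K$. Then $\int_0^T\|\nh u\|_*^2\,dt\lesssim K^2$ by~\eqref{emb}. We use~\eqref{split} and~\eqref{low}, then the two lemmas and~\eqref{cq}:
$$
\|u\|_{\cE_T}\le\|V\|_{\cE_T}+C\|u-V\|_{E_T}+\sum_{q\ge0}2^{\frac q2}\|\Delta_qu\|_{E_T}\le K+Ce^{CK^2}\sigma\,.
$$
If $C_0$ is large enough, the right-hand side is at most $3K/2$. The function $T\mapsto\|u\|_{\cE_T}$ is continuous, because $u$ has finite energy and bounded spectrum, and its value at $T=0$ is at most $M\le K$. It therefore never reaches $2K$, and Lemma~\ref{envelope} gives
\begin{equation}\label{uniform}
\|u\|_{\cE_\infty}\le2K\,,\qquad\|\Delta_qu\|_{E_\infty}\lesssim e^{CK^2}c_q\quad\mbox{for all }q\in\Z\,.
\end{equation}

It remains to let $n\to\infty$; we now write $u_n$ for the solution of~\eqref{fried}. By~\eqref{uniform} and~\eqref{emb}, the sequence $(u_n)$ is bounded in $L^\infty(\R^+;L^\infty_\vv L^2_\h)$ and in $L^2_{\rm loc}(\R^+;H^{\frac12}_{\rm loc}(\Omega))$. Let $\varphi$ be a field whose Fourier transform is smooth and compactly supported. The same is true of $\PP\varphi$, since $\xi_\h$ is discrete and the symbol of $\PP$ equals ${\rm diag}(1,1,0)$ when $\xi_\h=0$. For large $n$,
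$$
\frac d{dt}(u_n|\varphi)=(u_n|\Delta_\h\varphi)+(u_n\otimes u_n|\nabla\PP\varphi)\,,
$$
and this is bounded uniformly in $n$ and $t$. By the theorems of Ascoli and Rellich, a subsequence converges to some $u$ in $L^2_{\rm loc}(\R^+\times\Omega)$, and $(u_n|\varphi)\to(u|\varphi)$ locally uniformly in time. As $u_n\otimes u_n$ is bounded in $L^\infty(\R^+;L^\infty_\vv L^1_\h)$, we may pass to the limit in the identity above. Thus $u$ solves ${\rm(NS)_h}$ with data $u_0$. The bounds~\eqref{uniform} on the blocks are summable against $2^{\frac q2}$ uniformly in $n$, so $u$ is the sum of the weak limits of the blocks and satisfies~\eqref{uniform}. By~\eqref{emb}, $u\in L^\infty(\R^+;B)$ and $\nh u\in L^2(\R^+;B)$. Uniqueness is Proposition~\ref{unique}, and Theorem~\ref{criterion} follows. \qed

\subsection{Proof of Lemma~\ref{envelope}}\label{proofenvelope}

We measure increments by
\begin{equation}\label{Nq}
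N_q(f)^2:=\int_\R\phi_q(z)\,\|\delta_zf\|^2\,dz\,,\qquad\phi_q(z):=\frac{2^q}{(1+4^qz^2)^2}\,\cdotp
\end{equation}
Note that $|z\phi_q'(z)|\le4\phi_q(z)$. Put $\delta:=\delta_zu$. Since $u_z$ solves the same equation as $u$,
$$
\partial_t\delta-\Delta_\h\delta+\Pi\big(u\cdot\nabla\delta+\delta\cdot\nabla u_z\big)=0\,,
$$
and the scalar product with $\delta=\Pi\delta$ gives
$$
\frac12\partial_t\|\delta\|^2+\|\nh\delta\|^2=-\int_\Omega(\delta^\h\cdot\nh u_z)\cdot\delta\,dx-\int_\Omega\delta^3\,\partial_3u_z\cdot\delta\,dx\,.
$$
The last term contains a vertical derivative which we do not control. However, $\partial_3u_z=\partial_z\delta$, and in particular $\partial_z\delta^3=-\dv_\h u_z^\h$. Hence
\begin{equation}\label{key}
2\,\delta^3\,\partial_3u_z\cdot\delta=\partial_z\big(\delta^3|\delta|^2\big)+|\delta|^2\dv_\h u_z^\h\,.
\end{equation}
We multiply the energy identity by $\phi_q(z)$ and integrate by parts in $z$. There is no boundary term, as $\int_\Omega\delta^3|\delta|^2dx$ is bounded in $z$. We find
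\begin{multline*}
\frac12\frac d{dt}N_q(u)^2+N_q(\nh u)^2\\
=\int_\R\!\int_\Omega\Big(-\phi_q\,(\delta^\h\cdot\nh u_z)\cdot\delta-\frac12\phi_q\,|\delta|^2\dv_\h u^\h_z+\frac12\phi_q'\,\delta^3|\delta|^2\Big)dx\,dz\,.
\end{multline*}
Now $\delta^3=-\int_0^z\dv_\h u^\h_s\,ds$, so $\|\delta^3\|_*\lesssim|z|\,\|\nh u\|_*$, and the factor $|z|$ compensates for the derivative on $\phi_q$. Each of the three terms is thus a product of two components of $\delta$ and of a function with zero horizontal mean, whose norm $\|\cdot\|_*$ is at most $C\phi_q(z)\|\nh u\|_*$. By the trilinear estimate~\eqref{tri} on each horizontal plane, and the Cauchy--Schwarz inequality in $(x_3,z)$, the right-hand side is at most $C\|\nh u\|_*N_q(u)N_q(\nh u)$. Therefore
$$
\frac d{dt}N_q(u)^2+N_q(\nh u)^2\le C\|\nh u\|_*^2\,N_q(u)^2\,.
$$
By~\eqref{incr} we have $\|\Delta_qf\|\lesssim N_q(f)$ and $N_q(u(0))\lesssim c_q$, so Gronwall's lemma concludes the proof. \qed

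\section{Proof of Lemma~\ref{remainder}}\label{comparison}

\subsection{Estimates on the two-dimensional flow}

\begin{prop}\label{twoD}
If $C_1$ is large enough, then $\|V\|_{\cE_\infty}\le K$ and $\|\partial_3V\|_{E_\infty}\le K\sigma$.
\end{prop}

\begin{proof}
For each $x_3$, the energy identity and~\eqref{emb} give
\begin{equation}\label{slice}
\|V(t)\|_\h^2+2\int_0^t\|\nh V\|_\h^2\,dt'=\|V(0)\|_\h^2\lesssim M^2\,.
\end{equation}
Still at fixed $x_3$, the increment $\delta:=\delta_zV$ is the difference of two solutions of the equation in~\eqref{fried2}. So, by~\eqref{tri},
$$
\frac12\partial_t\|\delta\|_\h^2+\|\nh\delta\|_\h^2=-\int_{\T^2}(\delta^\h\cdot\nh V_z)\cdot\delta\,dx_\h\lesssim\|\nh V_z\|_\h\|\delta\|_\h\|\nh\delta\|_\h\,.
$$
We apply Gronwall's lemma with~\eqref{slice}, and only then integrate in $x_3$. This yields
\begin{equation}\label{lip}
\|\delta_zV(t)\|^2+\int_0^t\|\nh\delta_zV\|^2\,dt'\le e^{CM^2}\|\delta_zV(0)\|^2\le e^{CM^2}\|\delta_zSu(0)\|^2\,.
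\end{equation}
Integrating~\eqref{lip} against $\phi_q$ and using~\eqref{incr}, we get $\|\Delta_qV\|_{E_\infty}\lesssim e^{CM^2}c_q$, and the first bound follows from~\eqref{cq}. Dividing~\eqref{lip} by $z^2$ and letting $z\to0$ gives the second one, because $\|\partial_3Su(0)\|\le2\sigma$.
\end{proof}

In the rest of this section we write
$$
\alpha(t):=\|\nh\partial_3V(t)\|\,,\qquad\beta:=\sup_{t\geq0}\|\partial_3V(t)\|\,,\qquad\mbox{so that}\quad\beta^2+\int_0^\infty\alpha^2\,dt\le K^2\sigma^2\,.
$$

\subsection{Estimates on the divergence and on the pressure}

The field $V$ is not divergence free, so we introduce $Z:=V-\Pi V$.

\begin{prop}\label{errors}
One has $\bar Z=0$, $\|Z\|\lesssim\beta$, $\|\nabla Z\|\lesssim\alpha$, and
$$
\|\partial_3P\|\lesssim\|\nh V\|_*\,\beta+\|V\|_*\,\alpha\,.
$$
\end{prop}

\begin{proof}
Averaging~\eqref{fried2} over $\T^2$ shows that $\bar V(t)=S\bar u(0)$ for all $t$. This field is in the range of $\Pi$, so $\bar Z=0$. For $0<|\xi_\h|\le n$ we claim that
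$$
|\xi|\,|\widehat Z(\xi)|\le2\,|\xi_3|\,|\widehat V(\xi)|\,.
$$
Indeed, if $|\xi_3|\le n$, then $\widehat Z=\xi\,\xi_3\widehat V^3/|\xi|^2$ because $\dv_\h V^\h=0$. If $|\xi_3|>n$, then $\widehat Z=\widehat V$ and $|\xi|\le2|\xi_3|$. Since $|\xi|\ge|\xi_\h|\ge1$, the two bounds on $Z$ follow.

Next, $P=J\sum_{i,j\le2}(-\Delta_\h)^{-1}\partial_i\partial_j(V^iV^j)$. The multipliers in this formula are bounded on $L^2(\T^2)$ and vanish on constants. So~\eqref{sob} gives
$$
\|\partial_3P\|_\h\lesssim\|\nh(V\otimes\partial_3V)\|_{L^1(\T^2)}\lesssim\|\nh V\|_\h\|\partial_3V\|_\h+\|V\|_\h\|\nh\partial_3V\|_\h\,,
$$
and it remains to take the $L^2$ norm in $x_3$.
\end{proof}

\subsection{End of the proof of Lemma~\ref{remainder}}

Assume that $\|u\|_{\cE_T}\le2K$, and let $g:=\|\nh u\|_*+\|\nh V\|_*$. By~\eqref{emb} and Proposition~\ref{twoD},
$$
\int_0^Tg^2\,dt\lesssim K^2\qquad\mbox{and}\qquad\|u\|_*+\|V\|_*\lesssim K\quad\mbox{on }[0,T]\,.
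$$
Let $R:=u-\Pi V=u-V+Z$. The divergence free condition gives
$$
u(0)-V(0)=(1-S)u(0)-\big(\nh\Delta_\h^{-1}\partial_3Su^3(0),\,0\big)\,,
$$
so that $\|R(0)\|=\|\Pi(u(0)-V(0))\|\lesssim\sigma$. We apply $\Pi$ to~\eqref{fried2}, write $(\nh P,0)=\nabla P-\partial_3P\,e_3$, and subtract the result from~\eqref{fried}:
$$
\partial_tR-\Delta_\h R+\Pi\big(u\cdot\nabla u-V^\h\cdot\nh V+\partial_3P\,e_3\big)=0\,.
$$
Since $u=V+R-Z$, we have
$$
u\cdot\nabla u-V^\h\cdot\nh V=u\cdot\nabla R+(R-Z)^\h\cdot\nh V+u^3\partial_3V-u\cdot\nabla Z\,.
$$
We take the scalar product of the equation with $R=\Pi R$. The term $u\cdot\nabla R$ does not contribute. Each of the other four terms has a factor with zero horizontal mean, namely $\nh V$, $u^3$, $\nabla Z$ and $\partial_3P$. By~\eqref{tri}, Proposition~\ref{errors} and the Poincar\'e inequality on $\T^2$ (which gives $\|u^3\|_*\lesssim g$),
\begin{align*}
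\big|\big((R-Z)^\h\cdot\nh V\,\big|\,R\big)\big|&\lesssim g\,\big(\|R\|\,\|\nh R\|+\alpha\|R\|+\beta\|\nh R\|\big)\,,\\
|(u^3\partial_3V\,|\,R)|&\lesssim g\,\big(\alpha\|R\|+\beta\|\nh R\|\big)\,,\\
|(u\cdot\nabla Z\,|\,R)|&\lesssim\alpha\,\big(g\|R\|+K\|\nh R\|\big)\,,\\
|(\partial_3P\,|\,R^3)|&\lesssim(g\beta+K\alpha)\,\|\nh R\|\,.
\end{align*}
Young's inequality now yields
$$
\frac d{dt}\|R\|^2+\|\nh R\|^2\le Cg^2\|R\|^2+C\big(g^2\beta^2+K^2\alpha^2\big)\,.
$$
The integral of the last term over $[0,T]$ is at most $CK^4\sigma^2$, so $\|R\|_{E_T}\lesssim e^{CK^2}\sigma$ by Gronwall's lemma. Finally $u-V=R-Z$ and $\|Z\|_{E_T}\lesssim K\sigma$. The lemma is proved. \qed

\appendix

\section{Tools and complements}

\subsection{The space $B$ and vertical increments}

The Cauchy--Schwarz inequality in $\xi_3$ gives $\|\Delta_qf\|_*\lesssim2^{\frac q2}\|\Delta_qf\|$. Together with Minkowski's inequality, this implies
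\begin{equation}\label{emb}
\|f\|_*\lesssim\|f\|_B\,,\qquad\|f\|_{L^\infty(0,T;B)}+\|\nh f\|_{L^2(0,T;B)}\le2\|f\|_{\cE_T}\,.
\end{equation}
Since $\sum_{q<0}2^{\frac q2}$ is finite, we also have
\begin{equation}\label{low}
\|Sf\|_{\cE_T}\lesssim\|f\|_{E_T}\,.
\end{equation}
By Plancherel's theorem, the quantity $N_q(f)^2$ defined in~\eqref{Nq} is the square of the $L^2$ norm of $f$ with the Fourier weight $m(2^{-q}\xi_3)$, where
$$
m(s):=\int_\R\frac{|e^{isz}-1|^2}{(1+z^2)^2}\,dz\,.
$$
This function is comparable to $\min(1,s^2)$. For the upper bound use $|e^{isz}-1|\le\min(2,|sz|)$; for the lower bound, the interval $|z|\le1$ contributes at least $1-\frac{\sin s}s$. Hence
\begin{equation}\label{incr}
\|\Delta_qf\|\lesssim N_q(f)\lesssim\sum_{k\in\Z}\min(1,2^{k-q})\|\Delta_kf\|\,.
\end{equation}

\subsection{A trilinear estimate}

The classical Sobolev--Poincar\'e inequality on $\T^2$ reads
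\begin{equation}\label{sob}
\|f-\bar f\|_{L^2(\T^2)}\lesssim\|\nh f\|_{L^1(\T^2)}\,.
\end{equation}
If $\bar a=0$, then $\int_{\T^2}abc=\int_{\T^2}a\,(bc-\overline{bc})$. Applying~\eqref{sob} to $bc$, we obtain
\begin{equation}\label{tri}
\bar a=0\quad\Longrightarrow\quad\Big|\int_{\T^2}abc\,dx_\h\Big|\lesssim\|a\|_\h\big(\|\nh b\|_\h\|c\|_\h+\|b\|_\h\|\nh c\|_\h\big)\,.
\end{equation}
No assumption is made on the means of $b$ and $c$.

\subsection{Uniqueness}

The next statement and the strategy of its proof (an estimate in $H^{0,-\frac12}$ with a double logarithmic loss) are due to Paicu~\cite{paicu}; see also~\cite{iftimie,blz}.

\begin{prop}\label{unique}
Let $u,v\in L^\infty(0,T;B)$ be two solutions of ${\rm(NS)_h}$ with the same data, such that $\nh u,\nh v\in L^2(0,T;B)$. Then $u=v$.
\end{prop}

\begin{proof}
By weak continuity it suffices to treat small $T\le1$. In this proof, constants may depend on the norms of $u$ and $v$ in $L^\infty(0,T;B)$, and $\widehat f(\xi)$ is the Fourier transform in $x_3$ alone, a function on $\T^2$. We use the classical inequality
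\begin{equation}\label{gn}
\|a\|_{L^p(\T^2)}\lesssim\sqrt p\,\|a\|_{L^2}^{\frac2p}\|a\|_{H^1}^{1-\frac2p}\,,\qquad2\le p<\infty\,.
\end{equation}
Let $F_p(\xi):=\|\widehat u(\xi)\|_{L^p_\h}+\|\widehat v(\xi)\|_{L^p_\h}$ and $b:=1+\|\nh u\|_B+\|\nh v\|_B\in L^2(0,T)$. The norm of $B$ controls $\widehat f$ in $L^1_\xi L^2_\h$ and $|\xi|^{\frac12}\widehat f$ in $L^2_\xi L^2_\h$. So~\eqref{gn} and H\"older's inequality give
\begin{equation}\label{Fp}
\|F_p\|_{L^1}+\big\||\xi|^{\frac12}F_p\big\|_{L^2}\lesssim\sqrt p\;b^{1-\frac2p}\,.
\end{equation}
The difference $r:=u-v$ solves $\partial_tr-\Delta_\h r=-\PP\dv G$ with $r(0)=0$, where $G:=v\otimes r+r\otimes u$.

\smallskip

\emph{Step 1: $r$ has finite energy.} For $j=1,2$, let $W_j$ be the space defined by $\widehat f\in L^4(0,T;L^j_\xi L^4_\h)$. By~\eqref{Fp} with $p=4$, we have $u,v\in W_1$ and $(1-S)r\in W_1\cap W_2$. Duhamel's formula reads $r=(1-S)r+\cL r$, where
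$$
\cL f(t):=-\int_0^te^{(t-t')\Delta_\h}S\PP\dv(v\otimes f+f\otimes u)\,dt'\,.
$$
For $|\xi|\le1$ and $t\le1$, the operator $e^{t\Delta_\h}\PP\dv$ maps $L^2_\h$ to $L^4_\h$ with norm at most $Ct^{-\frac34}$. By Young's inequality in $\xi$ and the Hardy--Littlewood--Sobolev inequality in $t$, the norm of $\cL$ on $W_1$ and on $W_2$ is at most $C(\|u\|_{W_1}+\|v\|_{W_1})$. This is less than $\frac12$ for small $T$. Hence $r=\sum_{k\ge0}\cL^k(1-S)r$ belongs to $W_2$, and $G\in L^2(0,T;L^2)$. The energy estimate for the heat equation gives $\|Sr\|_{E_T}<\infty$, while $\|(1-S)r\|_{E_T}<\infty$ by assumption.

\smallskip

\emph{Step 2: reduction to a single integral.} Set $\jp\xi:=(1+\xi^2)^{\frac12}$, $\widehat\psi:=\jp\xi^{-1}\widehat r$, $\rho(\xi):=\|\widehat r(\xi)\|_{H^1_\h}$, and
$$
X:=\int\jp\xi^{-1}\|\widehat r(\xi)\|_{L^2_\h}^2\,d\xi\,,\qquad Y:=\int\jp\xi^{-1}\rho(\xi)^2\,d\xi\,.
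$$
By Step 1, $\|\rho\|_{L^2}\in L^2(0,T)$, and the energy identity for $\widehat r(\xi)$ holds for almost every $\xi$. Integrating it against $\jp\xi^{-1}$ gives $\frac12X'+Y=X+(G|\nabla\psi)$. For $p\ge4$ and $\frac1p+\frac1{p^*}=\frac12$, we claim that
$$
|(G|\nabla\psi)|\lesssim\cI:=\iint F_p(\xi+\xi')\,\|\widehat r(\xi)\|_{L^{p^*}_\h}\,\frac{\rho(\xi')}{\jp{\xi'}}\,d\xi\,d\xi'\,.
$$
For the terms containing $\nh\psi$, this is H\"older's inequality on $\T^2$. The same holds for $\int r^3u\cdot\partial_3\psi$, because $|\widehat{\partial_3\psi}|\le|\widehat r|$ and, $r$ being divergence free, $\|\widehat r^3(\xi')\|_{L^2_\h}\lesssim\rho(\xi')/\jp{\xi'}$. After symmetrization, the remaining term $\int v^3r\cdot\partial_3\psi$ is a constant multiple of
$$
\iint\Big(\frac\xi{\jp\xi}+\frac{\xi'}{\jp{\xi'}}\Big)\int_{\T^2}\widehat v^3(-\xi-\xi')\;\widehat r(\xi)\cdot\widehat r(\xi')\,dx_\h\,d\xi\,d\xi'\,.
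$$
Let $\mu:=\max(\jp\xi,\jp{\xi'})$. The modulus of the first factor is at most $C|\xi+\xi'|/\mu$: this is clear if $|\xi+\xi'|\ge\mu/2$, and follows from the mean value theorem otherwise. The factor $\xi+\xi'$ turns $\widehat v^3$ into $\dv_\h\widehat v^\h$. We integrate by parts on $\T^2$ and use the symmetry between $\xi$ and $\xi'$, which proves the claim.

\smallskip

\emph{Step 3: Osgood's lemma.} By~\eqref{gn}, the function $\jp\xi^{-\frac12}\|\widehat r(\xi)\|_{L^{p^*}_\h}$ has $L^2$ norm at most $CX^{\frac12-\frac1p}Y^{\frac1p}$. From $\jp\xi^{\frac12}\le\jp{\xi'}^{\frac12}+|\xi+\xi'|^{\frac12}$, Young's convolution inequality and~\eqref{Fp}, we deduce
$$
\cI\lesssim\sqrt p\;b^{1-\frac2p}X^{\frac12-\frac1p}Y^{\frac1p}\Big(Y^{\frac12}+\int\frac{\rho(\xi')}{\jp{\xi'}}\,d\xi'\Big)\,.
$$
For small $T$ we have $X\le\exp(-e^4)$. At a time when $X>0$, set
$$
\Lambda:=\log(1/X)\,,\qquad p:=\log\Lambda\,,\qquad\widetilde Y:=Y+X\|\rho\|_{L^2}^2\,.
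$$
Splitting the last integral at $|\xi'|=1/X$ shows that it is at most $C(\Lambda\widetilde Y)^{\frac12}$. Hence
$$
|(G|\nabla\psi)|\le C\sqrt{p\Lambda}\;(b^2X)^{\frac12-\frac1p}\,\widetilde Y^{\frac12+\frac1p}\le\widetilde Y+(C^2p\Lambda)^{\frac p{p-2}}\,b^2X\,.
$$
Since $\Lambda=e^p$ and $p\ge4$, we have $(C^2p\Lambda)^{\frac p{p-2}}\lesssim\Lambda\log\Lambda$. We arrive at
$$
X'\lesssim\big(b^2+\|\rho\|_{L^2}^2\big)\,X\log(1/X)\log\log(1/X)\,.
$$
The first factor is integrable in time and $X(0)=0$, so $X\equiv0$ by Osgood's lemma (see~\cite[Chapter~3]{bcd}).
\end{proof}

\subsection{The vertically periodic case}\label{periodic}

If the profiles are defined on $\T^3$, then $u_0^\e$ is defined on $\T^2\times(\R/L\Z)$ with $L=1/\e$. Theorem~\ref{criterion} holds on this domain with a constant $C_0$ independent of $L\ge1$, and Theorem~\ref{main} follows from it as before. Three changes are needed.

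First, integrals in $\xi_3$ become sums, and the vertical mean is counted as one more block. It is part of $Sf$ and is kept in $u(0)$. Its weight is $L^{-\frac12}$ in $B$ and in $\cE_T$, and $0$ in $\sigma$. Then~\eqref{emb}, \eqref{low} and~\eqref{incr} hold uniformly in $L$, the variable $z$ still ranging over $\R$.

Second, $\bar u^3$ is a constant, which we reduce to zero by a vertical Galilean change of frame.

Third, increments do not see the new block. This matters only for the bound on $\|V\|_{\cE_\infty}$ in Proposition~\ref{twoD}. There it suffices to integrate~\eqref{slice} over one period, which gives $L^{-\frac12}\|V\|_{E_\infty}\lesssim M$.

\begin{thebibliography}{99}

\bibitem{bcd} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{bj} D. Bresch and P.-E. Jabin, Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor, \emph{Ann. of Math.} 188 (2018), 577--684.

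\bibitem{blz} N. Burq, N. Liu and P. Zhang, On the stability of solutions to the 3-D anisotropic Navier--Stokes equations in the critical space, arXiv:2609.14304.

\bibitem{cdgg} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, Fluids with anisotropic viscosity, \emph{M2AN Math. Model. Numer. Anal.} 34 (2000), 315--335.

\bibitem{cg} J.-Y. Chemin and I. Gallagher, Large, global solutions to the Navier--Stokes equations, slowly varying in one direction, \emph{Trans. Amer. Math. Soc.} 362 (2010), 2859--2873.

\bibitem{cgp} J.-Y. Chemin, I. Gallagher and M. Paicu, Global regularity for some classes of large solutions to the Navier--Stokes equations, \emph{Ann. of Math.} 173 (2011), 983--1012.

\bibitem{dr} J. Duchon and R. Robert, Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations, \emph{Nonlinearity} 13 (2000), 249--255.

\bibitem{fk} H. Fujita and T. Kato, On the Navier--Stokes initial value problem I, \emph{Arch. Ration. Mech. Anal.} 16 (1964), 269--315.

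\bibitem{gy} I. Gallagher and A. Yotopoulos, Large, global solutions to the three-dimensional Navier--Stokes equations without vertical viscosity, arXiv:2202.11536.

\bibitem{iftimie} D. Iftimie, A uniqueness result for the Navier--Stokes equations with vanishing vertical viscosity, \emph{SIAM J. Math. Anal.} 33 (2002), 1483--1493.

\bibitem{kt} H. Koch and D. Tataru, Well-posedness for the Navier--Stokes equations, \emph{Adv. Math.} 157 (2001), 22--35.

\bibitem{leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{lpz} Y. Liu, M. Paicu and P. Zhang, Global well-posedness of 3-D anisotropic Navier--Stokes system with small unidirectional derivative, \emph{Arch. Ration. Mech. Anal.} 238 (2020), 805--843.

\bibitem{paicu} M. Paicu, \'Equation anisotrope de Navier--Stokes dans des espaces critiques, \emph{Rev. Mat. Iberoamericana} 21 (2005), 179--235.

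\bibitem{tao} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, \emph{Int. Math. Res. Not.} 2001, no.~6, 299--328.

\end{thebibliography}

\end{document}
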